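# A short proof of the Malamud–Oridoroga completeness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malamud and Oridoroga proved that the root functions of a first-order system $-iBy'+Qy=\lambda y$ with weakly regular boundary conditions are complete and minimal. Their proof and its later versions rest on Birkhoff-type asymptotics of solutions. We give a self-contained proof that uses no such asymptotics: one elementary sup-norm inequality replaces them. The proof covers summable potentials and all spaces $L^p$, $1\le p<\infty$. It also allows a measurable $B(x)$ whose entries may cross.

## 1. The theorem

Let $B=\operatorname{diag}(\beta_1,\dots,\beta_n)$ have nonzero complex entries, not necessarily distinct. Let $Q\in L^1([0,1];\mathbb C^{n\times n})$ and $C,D\in\mathbb C^{n\times n}$. Put
$$
\ell y=-iBy'+Qy,\qquad Uy=Cy(0)+Dy(1).
$$
Fix $1\le p<\infty$, and let $L$ be the operator $y\mapsto\ell y$ in $L^p=L^p([0,1];\mathbb C^n)$ with
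$$
\operatorname{dom}L=\{y\text{ absolutely continuous}:\ \ell y\in L^p,\ Uy=0\}.
$$

Call $z\in\mathbb C$ *admissible* if $\operatorname{Re}(z\beta_k)\ne0$ for all $k$. For such $z$, let $T_z$ be the matrix whose $k$th column is that of $C$ if $\operatorname{Re}(z\beta_k)>0$, and that of $D$ if $\operatorname{Re}(z\beta_k)<0$. The boundary conditions are *weakly regular* if the origin is an interior point of a triangle with admissible vertices $z_1,z_2,z_3$ such that $\det T_{z_j}\ne0$ for $j=1,2,3$.

The *root subspace* of an eigenvalue $\mu$ is $E_\mu=\bigcup_m\ker(L-\mu)^m$. A *system of root functions* is obtained by choosing a basis in each $E_\mu$. It is *complete* if its span is dense, and *minimal* if no member lies in the closed span of the others.

**Theorem 1.** *If the boundary conditions are weakly regular, then the eigenvalues of $L$ form a discrete set, the root subspaces are finite-dimensional, and every system of root functions is complete and minimal in $L^p$.*

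For $p=2$ and $Q\in L^2$ we have $\operatorname{dom}L=\{y\in W^1_2: Uy=0\}$, and this is the main theorem of Malamud and Oridoroga [8, Theorem 1.2]. They state the extension to $Q\in L^1$ and to $L^p$ in a remark at the end of their Section 4.

### Previous proofs

Regular boundary conditions for systems go back to Birkhoff and Langer [2]. The first proof of Theorem 1, in [8], uses the following:

1. a Birkhoff-type theorem on the asymptotics of fundamental solutions in sectors;
2. a gauge transformation removing the diagonal blocks of $Q$;
3. root chains built from cofactors of the characteristic matrix;
4. asymptotics of the characteristic determinant and estimates of its cofactors;
5. two separate Phragmén–Lindelöf arguments, the second for an auxiliary Volterra resolvent;
6. a minimality lemma based on the theory of Volterra operators.

Lunyov and Malamud [6, §2] generalized the theorem by following the same scheme, quoting the asymptotic theorem and other steps from [8]. In [7, §7] they adapted the scheme to real variable $B(x)$, assuming that the entries are ordered and that any two are identical or uniformly separated. See also Shkalikov [10] on regular problems. All proofs of the general theorem known to me use Birkhoff-type asymptotics.

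### What is new

The contribution is the a priori estimate of Lemma 2 and the resulting proof. Of the six ingredients above, only one Phragmén–Lindelöf argument remains. The estimate treats the components of $y$ one at a time and never compares their exponential rates. Hence repeated entries of $B$ and diagonal blocks of $Q$ need no special treatment. For the same reason, the completeness theorem of [7] holds without its ordering and separation hypotheses (Theorem 4).

The surrounding strategy is classical. Deducing completeness from resolvent bounds on rays is the method of Carleman and Keldysh; see [5], [3, §XI.9], and [9] for a recent use with Dirac operators. Obtaining such bounds from an a priori estimate follows Agmon's approach to elliptic problems [1]. The splitting of boundary values into incoming and outgoing parts is borrowed from hyperbolic systems. No result from these sources is used in the proof of Theorem 1.

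**Notation.** We write $|\cdot|$ for the maximum norm on $\mathbb C^n$ and for the induced matrix norm. $X$ is the space of continuous functions $[0,1]\to\mathbb C^n$, with norm $\|\cdot\|_\infty$. An entire function has *exponential type* if its norm is $O(e^{K|\lambda|})$ for some $K$.

## 2. The a priori estimate

Fix an admissible $z$ and put
$$
a_k=\frac1{z\beta_k},\qquad c=\min_k|\operatorname{Re}a_k|>0 .
$$
Note that $\operatorname{Re}a_k$ has the sign of $\operatorname{Re}(z\beta_k)$. For $t>0$ and a summable vector or matrix function $g$, let
$$
N_t(g)=\sup_{0\le x\le1}\int_0^1e^{-ct|x-s|}\,|g(s)|\,ds .
$$
For every $r>0$ we have $N_t(g)\le \frac{2r}{ct}+\int_{\{|g|>r\}}|g|$. Therefore
$$
N_t(g)\to0\qquad(t\to+\infty).\tag{1}
$$

**Lemma 2.** *Suppose $\det T_z\ne0$. There are constants $M,t_0$ such that, if $t\ge t_0$, $\lambda=it/z$, and $y$ is absolutely continuous with $\ell y-\lambda y=f$ and $Uy=0$, then*
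$$
\|y\|_\infty\le 2M\,N_t(f).
$$

*Proof.* Put $g=iB^{-1}(f-Qy)$. The equation reads $y_k'=-ta_ky_k+g_k$. We integrate each component in the direction in which its exponential decays. Let $x_k=0$ if $\operatorname{Re}a_k>0$, and $x_k=1$ otherwise. Then
$$
y_k(x)=e^{-ta_k(x-x_k)}y_k(x_k)+\int_{x_k}^xe^{-ta_k(x-s)}g_k(s)\,ds.\tag{2}
$$
Define the vectors of incoming and outgoing boundary values,
$$
u=\bigl(y_k(x_k)\bigr)_{k=1}^n,\qquad v=\bigl(y_k(1-x_k)\bigr)_{k=1}^n .
$$
For $s$ between $x_k$ and $x$ we have $(x-s)\operatorname{Re}a_k\ge c|x-s|$. So (2) gives
$$
\|y\|_\infty\le|u|+N_t(g),\qquad |v|\le e^{-ct}|u|+N_t(g).\tag{3}
$$

By the definition of $T_z$, the condition $Uy=0$ says exactly that
$$
T_zu+T_{-z}v=0 .
$$
Thus $|u|\le K|v|$ with $K=|T_z^{-1}T_{-z}|$. Put $M=(2K+1)|B^{-1}|$. Using (1), choose $t_0$ so that $Ke^{-ct}\le\frac12$ and $MN_t(Q)\le\frac12$ for $t\ge t_0$.

The second inequality in (3) gives $|u|\le\frac12|u|+KN_t(g)$, that is, $|u|\le2KN_t(g)$. The first then gives
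$$
\|y\|_\infty\le(2K+1)N_t(g)\le M\bigl(N_t(f)+N_t(Q)\|y\|_\infty\bigr)\le MN_t(f)+\tfrac12\|y\|_\infty .\qquad\blacksquare
$$

## 3. A classical fact about entire functions

The next lemma combines textbook theorems of Lindelöf, Phragmén–Lindelöf and Liouville, which the earlier proofs also use. We prove it to keep the paper self-contained.

**Lemma 3.** *Let $F$ and $\Delta\not\equiv0$ be entire, with $\Delta$ and $\Delta F$ of exponential type. Suppose $F\to0$ along three rays from the origin that cut the plane into sectors of opening less than $\pi$. Then $F\equiv0$.*

*Proof.* We first show that $F$ has exponential type. Fix $\mu$ with $\Delta(\mu)\ne0$. Given $\lambda\ne\mu$, put $r=|\lambda-\mu|$ and consider the discs
$$
\Omega'=\{|\zeta-\lambda|\le r\}\subset\Omega=\{|\zeta-\mu|\le2r\}.
$$
On $\Omega$, both $|\Delta|$ and $|\Delta F|$ are at most $e^{K(1+r)}$, with $K$ independent of $\lambda$. So the superharmonic function $h=K(1+r)-\log|\Delta|$ satisfies $h\ge0$ and $h\ge\log|F|$ there. The mean value inequalities for $\log|F|$ and $h$ give
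$$
\log|F(\lambda)|\le\frac1{\pi r^2}\iint_{\Omega'}h\le\frac1{\pi r^2}\iint_{\Omega}h\le4h(\mu)=O(1+|\lambda|).
$$

Now let $S$ be the supremum of $|F|$ on the three rays. Rotate any one of the sectors to $|\arg\lambda|\le\alpha<\pi/2$, and choose $\gamma>1$ with $\gamma\alpha<\pi/2$. For $\varepsilon>0$, the function $F(\lambda)e^{-\varepsilon\lambda^\gamma}$ tends to $0$ at infinity in this sector. By the maximum principle its modulus is at most $S$ there. Letting $\varepsilon\to0$ gives $|F|\le S$ in each sector. By Liouville's theorem $F$ is constant, hence zero. $\blacksquare$

## 4. Proof of Theorem 1

Let $\Gamma_j=\{it/z_j:t\ge0\}$ for $j=1,2,3$. These rays are the images of the rays through $z_1,z_2,z_3$ under the reflection $z\mapsto i\bar z$. By the triangle condition, they cut the plane into sectors of opening less than $\pi$.

**Step 1. The resolvent.** Put $(Jg)(x)=\int_0^xiB^{-1}g(s)\,ds$. A function $y\in X$ is an absolutely continuous solution of $\ell y-\lambda y=f$ exactly when
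$$
y=y(0)+J\bigl(f+(\lambda-Q)y\bigr).\tag{4}
$$
Successive approximation gives the unique solution with $y(0)=\xi$:
$$
y=\sum_{j\ge0}[J(\lambda-Q)]^j(\xi+Jf)=:\Phi(\lambda)\xi+V(\lambda)f .
$$
Here $[J(\lambda-Q)]^j$ is a polynomial in $\lambda$ whose norm on $X$ is at most $|B^{-1}|^j(|\lambda|+\|Q\|_1)^j/j!$. Thus $\Phi(\lambda):\mathbb C^n\to X$ and $V(\lambda):L^p\to X$ are entire operator functions of exponential type.

The eigenvalues of $L$ are the zeros of $\Delta(\lambda)=\det U\Phi(\lambda)$. By Lemma 2 with $f=0$, there are none far out on the rays $\Gamma_j$. So $\Delta\not\equiv0$, and the eigenvalues form a discrete set. If $\Delta(\lambda)\ne0$, solving $Uy=0$ for $\xi$ gives
$$
R(\lambda):=(L-\lambda)^{-1}=V(\lambda)-\Phi(\lambda)\bigl(U\Phi(\lambda)\bigr)^{-1}UV(\lambda).
$$
By Cramer's rule, $\Delta R$ is entire of exponential type, with values in the bounded operators $L^p\to X$. By Lemma 2 and (1), for every $f\in L^p$,
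$$
\|R(\lambda)f\|_\infty\to0\qquad\text{as }\lambda\to\infty\text{ along }\Gamma_1,\Gamma_2,\Gamma_3.\tag{5}
$$

Near an eigenvalue $\mu$, expand $R(\lambda)f=\sum_{j\ge-m}(\lambda-\mu)^jw_j$ in $X$, and put $w_{-m-1}=0$. Substitute this series into (4) and into $Uy=0$, and compare negative powers of $\lambda-\mu$. We obtain
$$
w_j\in\operatorname{dom}L,\qquad(L-\mu)w_j=w_{j-1}\qquad(-m\le j\le-1).\tag{6}
$$
So all coefficients of the principal part lie in $E_\mu$.

**Step 2. Completeness.** Let $\varphi$ be a bounded linear functional on $L^p$ that vanishes on every $E_\mu$, and let $f\in L^p$. By (6), the function
$$
F(\lambda)=\varphi\bigl(R(\lambda)f\bigr)
$$
is entire. By Step 1, $\Delta F$ has exponential type and $F\to0$ along the three rays. Lemma 3 gives $F\equiv0$. Since $f$ is arbitrary, $\varphi$ vanishes on the range of $R(\lambda)$, which is $\operatorname{dom}L$.

This domain is dense. If $Q\in L^p$, it contains all test functions $\psi\in C_c^\infty((0,1);\mathbb C^n)$. In general, let $W(x)$ be a fundamental matrix of $\ell y=0$. Then $\ell(W\psi)=-iBW\psi'$ is bounded, so $W\psi\in\operatorname{dom}L$. These functions are dense because $W$ and $W^{-1}$ are continuous.

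Hence $\varphi=0$, and completeness follows from the Hahn–Banach theorem.

**Step 3. Minimality.** For $y\in E_\nu$,
$$
R(\lambda)y=-\sum_{j\ge0}\frac{(L-\nu)^jy}{(\lambda-\nu)^{j+1}}.\tag{7}
$$
The sum is finite, and the identity is checked by applying $L-\lambda$. If $m$ is the order of the pole of $R$ at $\nu$, then (7) forces $(L-\nu)^my=0$. Hence
$$
\dim E_\nu\le m\dim\ker(L-\nu)\le mn .
$$

The operator $P_\mu=-\operatorname{Res}_{\lambda=\mu}R(\lambda)$ is bounded, and it maps $L^p$ into $E_\mu$ by (6). By (7), it is the identity on $E_\mu$ and zero on $E_\nu$ for $\nu\ne\mu$. Let $e$ belong to the chosen basis of $E_\mu$, and let $e^*$ be its coordinate functional on $E_\mu$. Then the bounded functional $e^*\circ P_\mu$ equals $1$ on $e$ and $0$ on every other member of the system. So the system is minimal. $\blacksquare$

## 5. Two consequences of the proof

### Variable coefficients

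Let $B(x)=\operatorname{diag}(\beta_1(x),\dots,\beta_n(x))$ be complex and measurable, with $B,B^{-1}\in L^\infty$. Call $z$ *admissible* if there is $\delta>0$ such that, for each $k$, either $\operatorname{Re}(z\beta_k)\ge\delta$ a.e. or $\operatorname{Re}(z\beta_k)\le-\delta$ a.e. Define $L$, $T_z$ and weak regularity as before.

**Theorem 4.** *Theorem 1 holds for such $B(x)$.*

*Proof.* The real part of $a_k=1/(z\beta_k)$ has constant sign, and its modulus is at least $c:=\delta\,|z|^{-2}\|B\|_\infty^{-2}$ a.e. In (2), replace the products $a_k\cdot(x-s)$ and $a_k\cdot(x-x_k)$ by $\int_s^xa_k$ and $\int_{x_k}^xa_k$. For $s$ between $x_k$ and $x$ we still have $\operatorname{Re}\int_s^xa_k\ge c|x-s|$, so (3) holds. The rest of the proof is unchanged, with $\|B^{-1}\|_\infty$ in place of $|B^{-1}|$. $\blacksquare$

In particular, suppose each $\beta_k$ is real and of constant sign. Taking the vertices $1$ and $-1\pm i$, we get completeness and minimality whenever $\det T_1\ne0$ and $\det T_{-1}\ne0$. These are the regularity conditions of [7].

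The operator in [7] is written as $-i\widetilde B^{-1}(y'+\widetilde Qy)$. It has our form with $B=\widetilde B^{-1}$ and $Q=-i\widetilde B^{-1}\widetilde Q$, and the weighted norm used there is equivalent to that of $L^2$. Thus the completeness theorem of [7] remains true when entries of $\widetilde B$ cross, touch, or coincide on part of the interval.

### The adjoint operator

For $p=2$, the root functions of $L^*$ are also complete and minimal. This is proved in [8, §3.2] by analysing the adjoint boundary conditions, which we do not need.

The operator $P_\mu$ is the Riesz projection of $L$ at $\mu$ and has finite rank. We use the standard fact that $P_\mu^*$ is then the Riesz projection of $L^*$ at $\bar\mu$, whose range is the corresponding root subspace [4, Ch. III, §6]. Minimality follows as in Step 3.

If $f$ is orthogonal to all root functions of $L^*$, then $P_\mu f=0$ for every $\mu$. Thus $w_{-1}=0$ in (6), and so the whole principal part vanishes. Hence $R(\lambda)f$ is entire. By (5) and Lemma 3, $\varphi(R(\lambda)f)\equiv0$ for every bounded functional $\varphi$. Therefore $f=0$.

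## References

1. S. Agmon, On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems, *Comm. Pure Appl. Math.* **15** (1962), 119–147.
2. G. D. Birkhoff and R. E. Langer, The boundary problems and developments associated with a system of ordinary linear differential equations of the first order, *Proc. Amer. Acad. Arts Sci.* **58** (1923), 51–128.
3. N. Dunford and J. T. Schwartz, *Linear Operators, Part II*, Interscience, 1963.
4. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
5. M. V. Keldysh, On the completeness of the eigenfunctions of some classes of non-selfadjoint linear operators, *Russian Math. Surveys* **26**:4 (1971), 15–44.
6. A. A. Lunyov and M. M. Malamud, On the completeness and Riesz basis property of root subspaces of boundary value problems for first order systems and applications, *J. Spectr. Theory* **5** (2015), 17–70; arXiv:1401.2574.
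7. A. A. Lunyov and M. M. Malamud, On transformation operators and Riesz basis property of root vectors system for $n\times n$ Dirac type operators. Application to the Timoshenko beam model, arXiv:2112.07248.
8. M. M. Malamud and L. L. Oridoroga, On the completeness of the system of root vectors for first-order systems, arXiv:1109.3683 (whose numbering we follow). Published as: On the completeness of root subspaces of boundary value problems for first order systems of ordinary differential equations, *J. Funct. Anal.* **263** (2012), 1939–1980.
9. B. Mityagin and P. Siegl, Eigensystems of Dirac operators with singular potentials, arXiv:2608.00865.
10. A. A. Shkalikov, Regular spectral problems for systems of ordinary differential equations of the first order, *Russian Math. Surveys* **76**:5 (2021), 939–941.
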